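\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}

\title{Maximal number of phase transitions of the mixed spin-1/2 and spin-1
Ising-Heisenberg model on diamond-like decorated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reentrant phase transitions of the mixed spin-1/2 and spin-1 Ising-Heisenberg model on
diamond-like decorated lattices are counted by combining the decoration-iteration
transformation with a rule of signs for exponential sums. Up to three consecutive critical
points have so far been reported for this model. The largest number that any choice of the
couplings can produce is here determined exactly for every underlying lattice. It equals three
for the honeycomb, five for the square and four for the triangular lattice, so that it is not
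monotonic in the coordination number. No lattice admits more than five critical points, and the
semi-classical Ising analogue never has more than three.

\medskip\noindent
\textbf{Key words:} Ising-Heisenberg model, decoration-iteration transformation, reentrant phase
transitions, rule of signs

\noindent\textbf{PACS:} 05.50.+q, 75.10.Hk, 75.10.Jm
\end{abstract}

\section{Introduction}

A frustrated magnet may lose and regain its spontaneous order several times as it is cooled.
Such reentrant transitions depend on a fine balance between energy and entropy, which makes
exactly soluble models particularly valuable. Ising models with three critical points have been
known since the 1960s~\cite{Vak66,Nak68}, and Fradkin and Eggarter showed that any number can be
reached if the model is designed for the purpose~\cite{Fra76}. For a given Hamiltonian with a few
couplings, however, the number is usually read off from selected cuts through the phase diagram.
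This can neither exclude further transitions nor reveal those confined to narrow parameter
regions.

The Ising-Heisenberg models on diamond-like decorated lattices are quantum systems for which this
question can be posed exactly, because the decoration-iteration
transformation~\cite{Fis59,Syo72,Roj09} maps them onto the simple Ising model. The mixed spin-1/2
and spin-1 version was studied for ferromagnetic couplings by Ja\v{s}\v{c}ur, Stre\v{c}ka and
\v{C}anov\'a~\cite{Jas08,Can10} and for antiferromagnetic couplings by G\'alisov\'a and
Stre\v{c}ka~\cite{Gal11}. Two or three consecutive critical points were found, and it was
concluded in~\cite{Can10,Gal11} that the critical behaviour becomes more diverse as the
coordination number grows. Related work includes a criterion for reentrance with spin-1/2 dimers
on Bethe lattices~\cite{Str10}, up to three transitions in a decorated spin-electron
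model~\cite{Cen16}, and two reentrant transitions in a magnetic field~\cite{Str23}. Most
recently, Zarubin and Kassan-Ogly~\cite{Zar26} reported five transitions in a classical decorated
square lattice with inequivalent horizontal and vertical bonds, and one or three when the bonds
are equivalent. To the best of our knowledge, neither more than three transitions nor a sharp
bound on their number has been obtained for the model of~\cite{Gal11}.

The purpose of this paper is to find the maximal number of critical points of that model, over
all values of its couplings and for every underlying lattice. It will turn out that four and five
transitions do occur, although all bonds are equivalent and there is only one kind of long-range
order.

The paper is organized as follows. Section~\ref{sec2} recalls the model and its critical
condition. Section~\ref{sec3} states the result, proves the upper bounds, constructs couplings
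that attain them, and compares the quantum model with its Ising analogue. Section~\ref{sec4}
contains concluding remarks.

\section{Formulation}
\label{sec2}

Consider any lattice on which the ferromagnetic Ising model has a finite non-zero critical
temperature. Its sites carry Ising spins $\sigma=1/2$, and each bond is replaced by a diamond
containing two Heisenberg spins $S=1$. The Hamiltonian is a sum of mutually commuting bond terms
\begin{align}
\hat{\mathcal H}_{\rm b}={}&-J_{\rm H}\bigl[\Delta(\hat S_1^x\hat S_2^x+\hat S_1^y\hat S_2^y)
+\hat S_1^z\hat S_2^z\bigr]
-J_{\rm I}(\hat S_1^z+\hat S_2^z)(\hat\sigma_1^z+\hat\sigma_2^z)\nonumber\\
&-D\bigl[(\hat S_1^z)^2+(\hat S_2^z)^2\bigr],
\end{align}
where $J_{\rm I}\neq0$ and $J_{\rm H}$, $\Delta$, $D$ are arbitrary real numbers. We take
$|J_{\rm I}|$ as the energy unit and put
\[
\alpha=-J_{\rm H}/|J_{\rm I}|,\qquad d=D/|J_{\rm I}|,\qquad x=|J_{\rm H}\Delta/J_{\rm I}|,\qquad
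\beta=|J_{\rm I}|/k_{\rm B}T .
\]
For antiparallel nodal spins, the eigenvalues of $-\hat{\mathcal H}_{\rm b}-d$ will be called
\emph{levels}. They are classified by $M=S_1^z+S_2^z$. With $b=\alpha+d$ and $c=-d$, the magnetic
levels are $a=d-\alpha=-b-2c$ for $M=\pm2$ and $\pm x$ for $M=\pm1$. The non-magnetic levels
($M=0$) are $b$ and
\[
b_\pm=\tfrac12(b+c)\pm\sqrt{\tfrac14(b-c)^2+2x^2},\qquad b_-\leqslant b\leqslant b_+ .
\]
Up to the common factor $\re^{\beta d}$, the traces over the dimer for parallel and antiparallel
nodal spins are~\cite{Can10}
\begin{equation}
W_1=W_0+2\re^{\beta a}\cosh2\beta+4\cosh\beta x\cosh\beta,\qquad
W_2=W_0+2\re^{\beta a}+4\cosh\beta x,
\end{equation}
with $W_0=\re^{\beta b_+}+\re^{\beta b}+\re^{\beta b_-}$. The nodal spins are thus distributed as
in the spin-1/2 Ising model on the undecorated lattice with the coupling
$\beta R=2\ln(W_1/W_2)>0$.

Let $w>1$ be the critical value of $\exp(\beta R/2)$ for that lattice, and let $v=w-1$. For the
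honeycomb, square and triangular lattices $w=2+\sqrt3$, $1+\sqrt2$ and $\sqrt3$, respectively.
The decorated model is critical when $\rho(\beta)=v$ and ordered when $\rho(\beta)>v$, where
\begin{equation}
\label{rho}
\rho(\beta)=\frac{W_1}{W_2}-1=
\frac{(1-\re^{-\beta})^2\bigl[\re^{\beta(1+x)}+\re^{\beta(1-x)}\bigr]
+(1-\re^{-2\beta})^2\,\re^{\beta(a+2)}}{W_2}\,.
\end{equation}
The critical points are therefore the positive zeros of
\begin{equation}
F(\beta)=W_1-wW_2=W_2(\rho-v).
\end{equation}
Note that $\rho(0)=0$, and that $\rho$ does not depend on the lattice.

\section{Results and discussion}
\label{sec3}

Let $\mathcal N(w)$ be the largest number of critical points, counted with multiplicity, over all
$J_{\rm I}\ne0$, $J_{\rm H}$, $\Delta$ and $D$. \emph{The main result of this paper is}
\begin{equation}
\label{main}
\mathcal N(w)=
\begin{cases}
2, & 1<w\leqslant 3/2,\\
4, & 3/2<w<2,\\
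3, & w=2,\\
5, & 2<w<5/2,\\
3, & 5/2\leqslant w<4,\\
1, & w\geqslant4 .
\end{cases}
\end{equation}
\emph{In each case the maximum is attained, by genuine order-disorder transitions, on an open set
of antiferromagnetic couplings. For $\Delta=0$ there are at most three critical points on any
lattice.}

The upper bounds are proved in subsections~\ref{s:high}--\ref{s:low}, their sharpness in
subsection~\ref{s:sharp}, and the last statement in subsection~\ref{s:ising}.

\subsection{Summary of preliminary results}

The gaps $\delta_1=b_+-b$ and $\delta_2=b-b_-$ satisfy
\begin{equation}
\label{gaps}
\delta_1\delta_2=2x^2,\qquad c=b_-+\delta_1=b_+-\delta_2 .
\end{equation}
Hence $a=-3b_--(2\delta_1+\delta_2)\leqslant-3b_--4x$, and in particular
\begin{equation}
\label{excl}
b_->1-x\quad\Longrightarrow\quad a+2<-1-x .
\end{equation}

The function $F$ is an exponential sum,
\begin{equation}
\label{F}
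F(\beta)=\sum_{(h,k)}\bigl[\re^{\beta(h+k)}-2w\,\re^{\beta h}+\re^{\beta(h-k)}\bigr]-vW_0
\equiv\sum_j c_j\re^{\beta s_j},
\end{equation}
where $(h,k)$ runs over the three \emph{blocks} $(a,2)$, $(x,1)$ and $(-x,1)$. Denote by
$P_1\geqslant P_2\geqslant P_3$ the numbers $a+2$, $1+x$, $1-x$ in decreasing order, and by
$m=\max(a,x)$ the highest magnetic level.

We shall use Laguerre's extension of Descartes' rule of signs~\cite{Lag83,Jam06}. In terms of the
partial sums $C(s)=\sum_{s_j>s}c_j$, one has $F(\beta)=\beta\int\re^{\beta s}C(s)\,\rd s$. Let
$\Pi$ be a polynomial of degree $r$ with real roots. Applying Rolle's theorem $r$ times to
$F/\beta$ gives
\begin{equation}
\label{rolle}
\int_{-\infty}^{\infty}\re^{\beta s}\,\Pi(s)C(s)\,\rd s\neq0\ \text{ for all }\beta>0
\quad\Longrightarrow\quad F\text{ has at most $r$ positive zeros.}
\end{equation}
Placing the roots of $\Pi$ at the sign changes of $C$ shows that $F$ has no more positive zeros
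than $C$ has sign changes. The signs of $C$ will always be read in the direction of
\emph{decreasing} $s$, with zero values ignored. The last sign is negative, since
$C(-\infty)=-9v$. A maximal succession of positive values will be called a \emph{run}.

As $s$ decreases through $h+k$, $h$ and $h-k$, the contribution of a block to $C$ changes from $0$
to $1$, then to $-1-2v$, and finally to $-2v$. If $n(s)$ counts the $P_i$ above $s$ and $\nu(s)$
counts the non-magnetic levels above $s$, then
\begin{equation}
\label{C}
C=n-v\nu\quad(s\geqslant m),\qquad\qquad C\leqslant2-2v-v\nu\quad(s<m).
\end{equation}
In the region $s\geqslant m$, a run can begin only at one of the $P_i$.

\subsection{Finite-temperature behaviour for $w\geqslant2$}
\label{s:high}

For $v\geqslant1$, equation~(\ref{C}) shows that all runs lie in $s\geqslant m$. There $C$ cannot
fall while $\nu$ stays constant, so each value of $\nu$ carries at most one run. A positive value
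requires $v\nu<3$. Thus there is at most one run for $v\geqslant3$, at most two for
$3/2\leqslant v<3$, and at most three for $1<v<3/2$. If this number is reached, the first run
contains points with $\nu=0$, which no negative value can precede. The number of sign changes is
therefore at most $1$, $3$ and $5$, respectively.

For $v=1$ the function $C$ is integer-valued, and every passage from a negative to a positive
value uses at least two of the three $P_i$. The succession $-+-+$ is then impossible, and there
are at most three sign changes.

\subsection{Finite-temperature behaviour for $3/2<w<2$}
\label{s:mid}

Let $1/2<v<1$. We show that $F$ has at most four positive zeros.

Suppose first that $C(s)>0$ for some $s<m$. The block of the level $m$ must then contribute
$-2v$, the other two blocks must contribute $1$ each, and $v\nu<2-2v$, whence $\nu\leqslant1$.
These conditions define an interval, so there is a single run below $m$. Moreover,
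$\nu\leqslant1$ throughout $s\geqslant m$, so $C>0$ on the whole of $[m,P_1)$. There are two runs
in total, and at most four sign changes.

Otherwise all runs lie in $s\geqslant m$. Five or more sign changes require three runs, beginning
at $P_1>P_2>P_3>m$. The function $C=n-v\nu$ must take both signs on $[P_2,P_1)$, where $n=1$, and
on $[P_3,P_2)$, where $n=2$. This forces $v>2/3$ and $P_1>b>P_2>b_->P_3>m$. The choice $P_3=1-x$
contradicts~(\ref{excl}). Hence $P_1=1+x$, $P_2=1-x$, $P_3=a+2$, and
\begin{equation}
\label{X}
2/3<v<1,\qquad x<a+2<b_-<1-x\leqslant b .
\end{equation}
In this case the rule of signs allows up to six zeros, and the following estimate is needed.

\medskip
\emph{Assume~(\ref{X}). Let $p$ be positive and non-increasing on $s<1-x$, with
$p(s)\geqslant p(x)[(1-x-s)/(1-2x)]^3$ for $x\leqslant s<1-x$. Then, for all $\beta>0$,}
\begin{equation}
\label{I}
\int_{-\infty}^{1-x}\re^{\beta s}\,p(s)(s-b_-)\,C(s)\,\rd s>0 .
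\end{equation}

To prove this, put $\ell=a+2-x$, $g=b_--x>\ell$ and $y=1-x-b_-$, so that $y+g=1-2x$. From
$b\geqslant1-x$ and $c\geqslant b_-$ we get $\ell\leqslant1-2b_-=y-g$. Put also $z=\beta\ell$ and
$\zeta=\beta(g-\ell)$, and measure the integral in units of
$(3-3v)p(x)\re^{\beta x}/\beta^2$. Its four parts are bounded as follows.
\begin{itemize}
\item On $s<x$ we have $\nu=3$ and $C\leqslant1-5v<-\frac73(3-3v)$. This part is at least
$\frac73\beta^2\int_0^\infty(g+u)\re^{-\beta u}\rd u=\frac73(1+z+\zeta)$.
\item On $(x,a+2)$ we have $C=3-3v$. This is the only negative part, and it is at least
$-\beta^2\int_0^\ell(g-u)\re^{\beta u}\rd u=1+z+\zeta-(1+\zeta)\re^z$.
\item On $(a+2,b_-)$ we have $C=2-3v<0$, and the contribution is positive.
\item On $(b_-,1-x)$ we have $C=\frac23(3-3v)$. This part is at least
\[
\frac23\,\frac{\beta^2y^5\re^{\beta g}}{(y+g)^3}\int_0^1u(1-u)^3\re^{\beta yu}\,\rd u
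\geqslant\frac{\beta^2y^5\,\re^{\beta(g+y/3)}}{30\,(y+g)^3}
\geqslant\frac{16}{405}\,z^2\re^{(5z+4\zeta)/3}.
\]
The first step is Jensen's inequality for the weight $u(1-u)^3$, which has mass $1/20$ and mean
$1/3$. The second uses $y\geqslant g+\ell\geqslant2\ell$, which gives
$y^5/(y+g)^3\geqslant y^5/(2y-\ell)^3\geqslant32\ell^2/27$.
\end{itemize}
After adding these bounds and dividing by $(1+\zeta)\re^z$, it remains to check that
\[
U\re^{-z}+V\re^{2z/3}>1,\qquad U=\frac{10}{3}\Bigl(1+\frac{z}{1+\zeta}\Bigr),\qquad
V=\frac{16}{405}\,\frac{z^2\re^{4\zeta/3}}{1+\zeta}\,.
\]
If $z\leqslant1$, then $U>\re^z$. The same holds if $z\leqslant3/2$ and $\zeta\leqslant3$, because
$\frac{10}{3}(1+z/4)$ exceeds the convex function $\re^z$ at $z=0$ and at $z=3/2$. In all other
cases $z^7[\re^\zeta/(1+\zeta)]^4>17$. The arithmetic-geometric mean inequality and
$U^2\geqslant\frac{400}{9}z/(1+\zeta)$ then give
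\[
\bigl(U\re^{-z}+V\re^{2z/3}\bigr)^5\geqslant\frac{3125}{108}\,U^2V^3
>0.079\,z^7\Bigl(\frac{\re^\zeta}{1+\zeta}\Bigr)^4>1 .
\]
This proves~(\ref{I}).

\medskip
Now take $p(s)=(1+x-s)(b-s)(1-x-s)$, which satisfies the hypotheses, and $\Pi(s)=p(s)(s-b_-)$. The
function $C$ is non-positive for $s>1+x$, positive on $(b,1+x)$ and negative on $(1-x,b)$. Hence
$\Pi C\geqslant0$ for $s>1-x$. By~(\ref{I}) and~(\ref{rolle}), $F$ has at most four positive zeros.

\subsection{Finite-temperature behaviour for $w\leqslant3/2$}
\label{s:low}

For small $v$ the partial sums may oscillate, and we examine $\rho$ directly.

\medskip
\emph{If $\beta>0$, $\rho'(\beta)=0$ and $\rho(\beta)\leqslant1/2$, then $\rho''(\beta)<0$.}
\medskip

This statement implies the required bound. Indeed, $\rho$ then has no local minimum of height
$\leqslant1/2$, so $\rho>v$ everywhere between any two solutions of $\rho=v\leqslant1/2$. There
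are thus at most two distinct solutions. A multiple solution is a strict local maximum, so it is
exactly double and is the only one.

To prove the statement, write $\rho=4\sinh^2(\beta/2)\,Q/W_2$, where $Q$ is the sum of
$\re^{\beta s}$ over the six exponents $s=x,-x,a+1,a,a,a-1$. Since $\ln W_2$ is convex,
\begin{equation}
\label{conc}
(\ln\rho)''\leqslant(\ln Q)''-\frac{1}{2\sinh^2(\beta/2)}\,.
\end{equation}
Here $(\ln Q)''$ is the variance of the six exponents with the weights $\re^{\beta s}/Q$. We
distinguish four cases. In the first two, the right-hand side of~(\ref{conc}) is negative.

\paragraph{(i) $\beta\leqslant2$.}
We need the heat capacity of a six-level system to be bounded (cf.~\cite{Ree15}). Let
$Y_j\geqslant0$ be $\beta$ times the distance of the $j$th exponent from the largest one. Put
$\kappa=1.564$ and
\[
\varphi(Y)=\bigl[(Y-\kappa+1)^2-\kappa^2+1\bigr]\re^{-Y}.
\]
The maximum of $\varphi$ on $Y\geqslant0$ is at $Y=2\kappa$, and one of the $Y_j$ vanishes.
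Therefore
\[
\sum_j\varphi(Y_j)\leqslant2-2\kappa+10(1+\kappa)\re^{-2\kappa}<-1.128+1.124<0 .
\]
The mean of $(Y-\kappa+1)^2$ is thus less than $\kappa^2-1$, and so $\beta^2(\ln Q)''<1.447$. On
the other hand, $\beta^2/[2\sinh^2(\beta/2)]\geqslant2/\sinh^21>1.448$.

\paragraph{(ii) $\beta>2$, $b_->1-x$, $x\geqslant1/2$.}
The exponent $-x$ lies at least $1$ below $x$, and by~(\ref{excl}) the other four lie at least $3$
below $x$. Since $u^2\re^{-\beta u}$ decreases for $u\geqslant1$,
\[
(\ln Q)''\leqslant\re^{-\beta}+36\,\re^{-3\beta}<2\re^{-\beta}<\frac{1}{2\sinh^2(\beta/2)}\,.
\]

\medskip
In the remaining two cases we set $v=\rho(\beta)\leqslant1/2$ in~(\ref{F}). Then
$F(\beta)=F'(\beta)=0$, and for every monic quadratic $\Pi$
\begin{equation}
\label{quad}
\sum_jc_j\Pi(s_j)\re^{\beta s_j}=F''(\beta)=W_2\,\rho''(\beta).
\end{equation}
It suffices to find one $\Pi$ that makes the sum negative.

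\paragraph{(iii) $\beta>2$, $b_->1-x$, $x<1/2$.}
Take $\Pi(s)=(s-1)^2-x^2$ and put $G(s)=\Pi(s)\re^{\beta s}$. For $s\geqslant1-x$ we have
$G(s)\geqslant\Pi(s)\re^{\beta(1+x)}$. By~(\ref{gaps}),
\[
\Pi(b_+)+\Pi(b)+\Pi(b_-)\geqslant\tfrac23(\delta_1^2+\delta_1\delta_2+\delta_2^2)-3x^2
\geqslant x^2\geqslant0 ,
\]
so the total contribution of the non-magnetic levels to~(\ref{quad}) is non-positive. The function
$G$ is positive and increasing on $s\leqslant-1-x$. By~(\ref{excl}), the block $(a,2)$ therefore
contributes less than $G(-1-x)$. Adding the other two blocks and using $w>1$, we obtain
\[
F''<-2(1-2x)\re^{\beta x}-2(1+2x)\re^{-\beta x}+(4-4x)\re^{\beta(x-1)}+(8+8x)\re^{-\beta(1+x)}.
\]
Write $4-4x=2+2(1-2x)$ and use $\re^{\beta(x-1)}\leqslant\re^{-\beta x}\leqslant\re^{\beta x}$.
The right-hand side is then at most $\re^{-\beta x}[-2+(10+4x)\re^{-\beta}]$, which is negative.

\paragraph{(iv) $\beta>2$, $b_-\leqslant1-x$.}
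Introduce
\[
Y=\beta(P_1-s),\qquad Y_0=\beta(P_1-m)>2,\qquad \lambda=\max(Y_0-2,\,1/2),
\]
and $f(Y)=(Y^2-\lambda Y-\lambda)\re^{-Y}$. By~(\ref{quad}), it is enough to show that
$\sum_jc_jf(Y_j)<0$.

Since $f'(Y)=Y(\lambda+2-Y)\re^{-Y}$, the function $f$ has its global minimum $-\lambda$ at $Y=0$.
It then increases to $f_*=(\lambda+4)\re^{-\lambda-2}<\lambda$ at $Y=\lambda+2$, and afterwards
decreases to zero. For $\lambda=1/2$ one has $f(2)=0.3383\ldots$, $f_*=0.3693\ldots$ and
$f(4)=0.2472\ldots$ Consequently, for either value of $\lambda$,
\begin{equation}
\label{ftail}
0<f(Y')<2f(Y)\qquad\text{whenever }Y'\geqslant Y\geqslant Y_0 .
\end{equation}
We split the sum into three groups.
\begin{itemize}
\item The exponents $P_1$, $b_+$ and $b$ together contribute at most $-(1-2v)\lambda$.
\item The exponents $P_2$, $P_3$ and $b_-$ together contribute at most $2f_*$. This is clear if
$b_-\leqslant m$, because $f$ is then positive at $b_-$. Otherwise
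$m<b_-\leqslant1-x\leqslant P_2$. Then $f$ is at least as large at $b_-$ as at $P_2$, so these two
terms add up to at most $(1-v)f_*$.
\item Each block leaves the terms $-2wf(Y_h)+f(Y_h+k\beta)$ with
$Y_h=\beta(P_1-h)\geqslant Y_0$, and their sum is negative by~(\ref{ftail}). We keep only those of
the level $m$.
\end{itemize}
If $Y_0\geqslant5/2$, then $f(Y_0)=f_*$, and the total is less than
\[
-(1-2v)\lambda+2f_*-(1+2v)f_*=(1-2v)(f_*-\lambda)\leqslant0 .
\]
If $Y_0<5/2$, the total is less than $-(1-2v)/2+2f_*-2(1+v)f(2)+f(4)$. This expression increases
with $v$ and is below $-0.02$ at $v=1/2$. All upper bounds in~(\ref{main}) are now proved.

\subsection{Couplings with the maximal number of transitions}
\label{s:sharp}

The bounds are attained where several levels are almost degenerate and their splittings have
different orders of magnitude. Let $x=\varepsilon$ be small, and prescribe two small offsets
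$\eta_1=1+x-b_+$ and $\eta_2=a+2-b_+$. They are realized by $b=b_+-\delta_1$ and
$c=b_+-\delta_2$, where
\begin{equation}
\label{choice}
\begin{gathered}
b_+=1+\varepsilon-\eta_1,\qquad \tau=4b_+-2+\eta_2,\\
\delta_1=\tfrac12\Bigl(\tau\mp\sqrt{\tau^2-16\varepsilon^2}\Bigr),\qquad
\delta_2=\tfrac12(\tau-\delta_1).
\end{gathered}
\end{equation}
Indeed, these values satisfy $\delta_1\delta_2=2x^2$ and $2-b-2c=b_++\eta_2$.

For the upper sign, $\delta_1\sim2\varepsilon^2$ and $(\alpha,d)\to(1,0)$ as $\varepsilon\to0$.
For the lower sign, $\delta_1\to2$ and $(\alpha,d)\to(0,-1)$, with
$\alpha=-2\varepsilon+2\eta_1-\eta_2+O(\varepsilon^2)$. In both cases $b_-$ and the magnetic
levels lie more than $1/2$ below $b_+$. Equation~(\ref{rho}) therefore gives, uniformly in small
$\varepsilon$,
\begin{equation}
\label{asym}
\rho(\beta)=\frac{\re^{\beta\eta_1}(1+\re^{-2\beta\varepsilon})+\re^{\beta\eta_2}}
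{1+\re^{-\beta\delta_1}}\,\bigl[1+O(\re^{-\beta/2})\bigr].
\end{equation}
At $\beta_j=\varepsilon^{-j-1/2}$, each exponential in~(\ref{asym}) tends to $0$, $1$ or $\infty$
as $\varepsilon\to0$. The resulting limits are listed in table~\ref{tab1}.

\begin{table}[htb]
\centering
\caption{Limits of $\rho(\beta_j)$ as $\varepsilon\to0$, and the number of crossings of the value
$v$ that they force together with $\rho(0)=0$.}
\label{tab1}
\medskip
\begin{tabular}{ccc|ccccc|l}
\hline
sign & $\eta_1$ & $\eta_2$ & $j=0$ & $1$ & $2$ & $3$ & $4$ & crossings\\
\hline
upper & $\varepsilon^4$ & $-\varepsilon^3$ & $3/2$ & $1$ & $2$ & $1$ & $\infty$ & 5 for $1<v<3/2$\\
upper & $-\varepsilon^3$ & $-3\varepsilon$ & $3/2$ & $1/2$ & $1$ & $0$ & $0$
& 4 for $1/2<v<1$; 2 for $v\leqslant1/2$\\
upper & $\varepsilon^3$ & $-3\varepsilon$ & $3/2$ & $1/2$ & $1$ & $\infty$ & $\infty$ & 3 for $v=1$\\
lower & $\varepsilon^2$ & $-3\varepsilon$ & $3$ & $1$ & $\infty$ & $\infty$ & $\infty$
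& 3 for $1<v<3$; 1 for $v\geqslant3$\\
\hline
\end{tabular}
\end{table}

For any fixed $v$ and sufficiently small $\varepsilon$, the appropriate row gives as many sign
changes of $\rho-v$ as the upper bound allows. All these zeros are consequently simple, and each
separates an ordered from a disordered phase. The argument rests on finitely many strict
inequalities, so it holds on an open set of couplings. Finally, $\alpha>0$ in all four rows, and
the sign of $J_{\rm I}$ is immaterial. This completes the proof of~(\ref{main}).

Two explicit examples may be checked by substitution into~(\ref{rho}). On the triangular lattice
($v\approx0.732$), take $\alpha=1.107$, $d=0.03$ and $x=0.2$, i.e., $\Delta\approx0.18$. Then
\[
\rho\approx0.81,\ 0.70,\ 0.87,\ 0.38\qquad\text{at}\qquad\beta=3,\ 10,\ 50,\ 500 ,
\]
so there are exactly four critical points. On the square lattice ($v\approx1.414$), take
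$\alpha=0.999918$, $d=0.009884$ and $x=0.01$. Then
\[
\rho\approx1.43,\ 1.03,\ 1.56,\ 1.25,\ 2.58\qquad\text{at}\qquad
\beta=6,\ 200,\ 1.5\times10^4,\ 7\times10^4,\ 5\times10^5 ,
\]
so there are exactly five.

The physical origin of the additional transitions is visible in~(\ref{asym}). Near
$(\alpha,d)=(1,0)$, three dimer states favour parallel nodal spins and two favour antiparallel
ones. The transverse exchange splits the states $|1,0\rangle$ and $|0,1\rangle$ at first order,
but the states $|1,-1\rangle$ and $|-1,1\rangle$ only at second order. On cooling, the first
splitting removes entropy from the parallel configuration and destroys the order. The second
removes entropy from the antiparallel configuration and restores it.

\subsection{Finite-temperature behaviour of the semi-classical Ising model}
\label{s:ising}

Let $x=0$. By~(\ref{main}), only $1/2<v<3/2$ with $v\neq1$ has to be considered. The $P_i$ are now
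$1$, $1$ and $a+2$, and the non-magnetic levels are $b$, $b$ and $c$. There are at most two runs,
so four zeros would require the signs $-+-+-$. In particular, $b_+\geqslant P_1$. We exclude four
zeros in each of three cases.

\emph{The case $v>1$.} The first run has $\nu\geqslant1$, so it must begin at $1>a+2$ with $n=2$
and $\nu=1$. The level already passed is then $c$. The run can end only at the double level $b$,
after which $C\leqslant3-3v<0$. There is no second run.

\emph{The case $v<1$, with both runs in $s\geqslant m$.} The runs begin at $1$ and at $a+2>0$. If
$a+2>1$, the required signs force $c\geqslant a+2$ and $b>1$, which contradicts
$a+2=2-b-2c>0$. If $a+2<1$, they force $v>2/3$ and $b_->a+2$. Then $c\geqslant1$ would give
$a+2\leqslant-b<0$, so $b\geqslant1>c=b_-$ and~(\ref{X}) holds. Equations~(\ref{I})
and~(\ref{rolle}) with $p(s)=1-s$ and $\Pi(s)=(1-s)(s-b_-)$ leave at most two zeros.

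\emph{The case $v<1$, with one run below $m$.} The two blocks with $k=1$ coincide, so by
subsection~\ref{s:mid} this run lies in $0\leqslant s<\min(1,a-2)$. On it, the function
$C_2(s)=\int_s^\infty C(u)\,\rd u$ satisfies
\[
C_2(s)\leqslant2-2v(a-s)-v(b_+-s)<2-8v<0 .
\]
As $s$ decreases, $C_2$ can rise only along the two runs, so it changes sign at most twice. Since
$F(\beta)=\beta^2\int\re^{\beta s}C_2(s)\,\rd s$, the argument leading to~(\ref{rolle}) again
leaves at most two zeros.

The Ising analogue thus has at most three critical points, and the fourth and fifth transitions
require quantum fluctuations.

\subsection{Dependence on the lattice topology}

Table~\ref{tab2} combines~(\ref{main}) with the exactly known critical couplings of several planar
lattices~\cite{Cod10} and of the Bethe lattice~\cite{Bax82}.

\begin{table}[htb]
\centering
\caption{Maximal number of critical points for selected lattices with coordination number $q$.}
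\label{tab2}
\medskip
\begin{tabular}{lccc}
\hline
underlying lattice & $q$ & $w$ & $\mathcal N$\\
\hline
square-octagon & 3 & $4.015\ldots$ & 1\\
honeycomb & 3 & $2+\sqrt3$ & 3\\
kagome & 4 & $(3+2\sqrt3)^{1/2}$ & 3\\
square & 4 & $1+\sqrt2$ & 5\\
elongated triangular & 5 & $2$ & 3\\
triangular & 6 & $\sqrt3$ & 4\\
Bethe & $\geqslant6$ & $q/(q-2)$ & 2\\
\hline
\end{tabular}
\end{table}

Since $\rho$ is the same for all lattices, the ordered region of the phase diagram expands as $w$
decreases. In this sense the enlargement of the reentrant region observed in~\cite{Gal11} is to be
expected. The \emph{number} of transitions behaves differently. It is neither determined by $q$ nor
monotonic in it, and the square lattice allows more transitions than the triangular one.
Reentrance is possible if and only if $w<4$, which just excludes the square-octagon lattice.

\section{Concluding remarks}
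\label{sec4}

The maximal number of critical points of the mixed spin-1/2 and spin-1 Ising-Heisenberg model on
diamond-like decorated lattices has been determined for all lattices. It depends only on the
critical coupling of the undecorated lattice and is given by~(\ref{main}). The three transitions
found in~\cite{Gal11} are indeed the maximum for the honeycomb lattice and for the Ising analogue.
The quantum model has up to four transitions on the triangular lattice and up to five on the square
lattice, and five cannot be exceeded on any lattice.

The couplings constructed here for four and five transitions are finely tuned and have a strongly
easy-axis exchange, and the lowest critical temperatures lie far below $|J_{\rm I}|/k_{\rm B}$.
They are thus outside the cuts $\Delta=0$ and $\Delta=1$ examined in~\cite{Gal11}. The upper bounds
apply to isotropic exchange as well, but we have not determined the exact maximum under the
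additional constraint $\Delta=1$.

\end{document}
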